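\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{theorem1}{Theorem 1}
\newtheorem*{theorem2}{Theorem 2}
\newtheorem*{theorem3}{Theorem 3}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RAT}{\mathrm{RAT}}
\newcommand{\RCBR}{\mathrm{RCBR}}
\newcommand{\proj}{\mathrm{proj}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\bD}{\boldsymbol{\Delta}}

\begin{document}

\title{Justified Sets and Continuous Type Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Zoble's theorem that rationalizability coincides with rationality and common belief in rationality in games with bounded Baire class one payoffs on locally compact Polish spaces, and more generally for all analytic relations between strategies and beliefs. An arbitrary choice of justifying beliefs is coded into Baire space so that the closure of the set of codes is a continuous type structure. The proof uses no ranks, no recursion theorem and no uniformization theorem. We also give short proofs of the companion results on the Measurable Uniformization Principle and on projective payoffs, and show that Martin's Axiom with the negation of the Continuum Hypothesis suffices for Borel payoffs.
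\end{abstract}

\maketitle

\section{Introduction and Statement of Results}

A strategy in a two-person game is rationalizable if it lies in a set $B$ of strategies, each of which is a best response to some belief concentrated on $B$. It is consistent with Rationality and Common Belief in Rationality (RCBR) if a single hierarchy of beliefs supports it at every order. For finite games the two notions agree, and this is known as the Fundamental Theorem of Epistemic Game Theory. In infinite games the second notion still implies the first, but the converse meets a problem of measurability. To form a belief about the opponent's beliefs one must integrate a map sending each strategy to its justification, and rationalizability does not say that such a map can be chosen measurable.

Arieli \cite{arieli} proved the converse for bounded continuous payoffs on Polish spaces. Zoble \cite{z1} replaced the best response relation by an arbitrary relation $E$ between strategies and beliefs, with corresponding sets $\RAT(E)$ and $\RCBR(E)$, and obtained the following extension. It is our main subject.\footnote{See Theorem 1, Proposition 7.7 and Theorem 7.8 of \cite{z1}. Locally compact Polish spaces are $\sigma$-compact, and the $\sigma$-compact version is Theorem C of \cite{z2}.}

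\begin{theorem1}[Zoble]
If $E$ is analytic then $\RAT(E)=\RCBR(E)$. In particular, in a game with bounded Baire class one payoffs on locally compact (or $\sigma$-compact) Polish spaces, the rationalizable strategies are exactly those consistent with RCBR.
\end{theorem1}

The proof in \cite{z1}, and its streamlined form in \cite{z2}, first compute the complexity of $\RAT(E)$. Analytic sets are shown to be closed under the quantifier ``for almost every''. A rank on a universal co-analytic set and Kleene's recursion theorem then show that $\RAT(E)$ is analytic. Finally the Jankov--von Neumann theorem selects justifications in a universally measurable way, and the selection is lifted to hierarchies.

We keep only the last lifting, and need it only for continuous maps. We choose a justification for each $s\in\RAT(E)$ with no regard to measurability, and give $s$ a code $c(s)\in\omega^\omega$. The $k$th digit of $c(s)$ records one digit of a witness that its belief is permitted by $E$, together with an approximation to what $s$ believes about the earlier digits of the opponent's code. That belief makes sense because any integer-valued function agrees with a Borel function on a set of full outer measure. Strategies and beliefs then extend continuously to the closure of the set of codes, which becomes a type structure in which $E$ holds everywhere. The analyticity of $\RAT(E)$ comes out as a corollary. The whole proof is in Sections 2 and 3.

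We also prove the two companion theorems of \cite{z1} that use additional axioms.

\begin{theorem2}[Zoble]
Under $\bP^1_3$-Determinacy, rationalizability and RCBR agree in every game with bounded analytically measurable payoffs on Polish spaces. Under Projective Determinacy they agree for bounded projective payoffs.
\end{theorem2}

The other one involves a game $G^E_s$, recalled in Definition 4.1, and two principles.

\begin{quote}
($\mathsf{MUP}$) If $B\subseteq\mathbb R$ has positive Lebesgue measure and $A_x\subseteq\mathbb R$ is nonempty for each $x\in B$, then some Borel $f$ satisfies $f(x)\in A_x$ for almost all $x\in B$.

\smallskip
\noindent($\mathsf{MEA}$) For Polish $Y,Y'$ and $A\subseteq Y\times Y'$, each Borel probability measure concentrated on $\proj_Y(A)$ is the marginal of one concentrated on $A$.
\end{quote}

\begin{theorem3}[Zoble]
In $\mathsf{ZF+DC}$ the following are equivalent, and they follow from $\mathsf{AD}_{\mathbb R}$.
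\begin{enumerate}
\item $\mathsf{MUP}$.
\item $\mathsf{MEA}$.
\item $\RAT(E)=\RCBR(E)$ for every $E$.
\item Every set of reals is Lebesgue measurable, and for every $E$, player I has a winning strategy in $G^E_s$ exactly when $s\in\RAT(E)$.
\end{enumerate}
When they hold, (3) and (4) apply to every game with bounded payoffs on Polish spaces.\footnote{This last assertion is Theorem 4 of \cite{z1}. We do not revisit the counterexample under the Continuum Hypothesis or the equiconsistency result of that paper.}
\end{theorem3}

In \cite{z1} and \cite{z3}, statement (3) is reached by extending measures through the spaces of higher order beliefs, which calls for local versions of coherence and of common belief. Section 4 works on the strategy space alone, and one lemma gives both the type in (3) and the winning strategy in (4). Theorem 2 is derived from the same lemma in Section 5. There we do retain the normed induction of Moschovakis used in \cite{z1,z2}, and claim only a shorter presentation.

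Finally, Section 6 shows that the proof of Theorem 1 extends to $\bS^1_2$ relations under $\mathsf{MA}+\neg\mathsf{CH}$. So the equality for co-analytic relations has no consistency strength beyond $\mathsf{ZFC}$, which answers a question in \cite{z3}.

Some of our tools are old. Lemma 2.4 is the usual passage from types to hierarchies \cite{mz}, a form of which is the Type Lift Lemma of \cite{z2}. Lemma 3.1 is the idea behind Bierlein's extension of a measure to a countable partition \cite{bierlein}, and taking hulls one digit at a time goes back to the classical proofs that analytic sets are measurable. What appears to be new is to let each digit describe the distribution of the preceding ones, and then to take the closure. A parallel comparison of measurable and non-measurable strategies is made in gambling theory by Maitra, Purves and Sudderth \cite{mps1,mps2}.

\section{Interactive Epistemics}

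For Polish $Y$, let $\Delta(Y)$ be the Polish space of Borel probability measures on $Y$. We write $\mu(A)=1$ when $A$ contains a Borel set of measure one, and $f_*\mu$ for the image of $\mu$ under $f$. The map $f_*$ is Borel if $f$ is Borel, and continuous if $f$ is continuous. For any $\mu$-measurable map $f$ into a Polish space,
\begin{equation}\label{push}
\mu(A)=1\quad\Longrightarrow\quad (f_*\mu)(f(A))=1,
\end{equation}
since by Lusin's theorem $f$ is continuous on compact subsets of $A$ of measure arbitrarily close to one. See Section 17 of \cite{kechris} for these facts. The present section uses only $\mathsf{ZF+DC}$.

\begin{defn}
Let $X_1,X_2$ be Polish and let $E_i\subseteq X_i\times\Delta(X_j)$, where $j$ always denotes the opponent of $i$. Let $X$ be the disjoint sum of $X_1$ and $X_2$, and put
$$E=E_1\cup E_2\subseteq X\times\Delta(X).$$
A set $B\subseteq X$ is \emph{justified} if for each $s\in B$ there is $\mu$ with $(s,\mu)\in E$ and $\mu(B)=1$. The union $\RAT(E)$ of all justified sets is justified.\footnote{It is also the result of transfinitely deleting unjustified strategies, since a justified set survives each round and the final set is justified. In \cite{z1}, $\RAT(E)$ and $\RCBR(E)$ are written as rectangles. We use the disjoint union of the two sides.}

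For a game with bounded universally measurable payoffs $\pi_i:X_i\times X_j\to\mathbb R$ we put $u_i(s,\mu)=\int\pi_i(s,y)\,d\mu(y)$, and $E$ is the best response relation
$$E_i=\{(s,\mu)\mid \forall x\in X_i\ \ u_i(x,\mu)\le u_i(s,\mu)\}.$$
\end{defn}

\begin{defn}
We recall the universal type structure of \cite{bd}. Put $X_i^0=X_j$, $X_i^{n+1}=X_i^n\times\Delta(X_j^n)$ and $T_i^0=\prod_{n\ge0}\Delta(X_i^n)$. Let $T_i^1$ consist of the \emph{coherent} $t=(t^1,t^2,\dots)\in T_i^0$, those in which each term is the marginal of the next. Such a $t$ is the sequence of marginals of a unique measure $\lambda_i(t)$ on $X_j\times T_j^0$. Put
$$T_i^{k+1}=\{t\in T_i^1\mid\lambda_i(t)(X_j\times T_j^k)=1\},\qquad T_i=\bigcap_kT_i^k.$$
Then $T_i$ is Polish and $\lambda_i:T_i\to\Delta(X_j\times T_j)$ is a homeomorphism. Now let
\begin{align*}
R_i^1&=\{(s,t)\in X_i\times T_i\mid(s,t^1)\in E_i\},\\
R_i^{n+1}&=\{(s,t)\in R_i^n\mid\lambda_i(t)(R_j^n)=1\}.
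\end{align*}
A strategy $s\in X_i$ belongs to $\RCBR(E)$ if $(s,t)\in\bigcap_nR_i^n$ for some $t$.
\end{defn}

\begin{defn}
A \emph{model} of $E$ is a Borel subset $Z$ of a Polish space, with Borel maps $\sigma:Z\to X$ and $\beta:Z\to\Delta(Z)$, such that
$$(\sigma(z),\sigma_*\beta(z))\in E\quad\text{for every }z\in Z.$$
\end{defn}

\begin{lem}
$\RCBR(E)\subseteq\RAT(E)$, and $\sigma(Z)\subseteq\RCBR(E)$ for every model $(Z,\sigma,\beta)$ of $E$.
\end{lem}

\begin{proof}
If $(s,t)\in\bigcap_nR_i^n$ then $(s,t^1)\in E$ and $\lambda_i(t)(\bigcap_nR_j^n)=1$. Projecting to $X_j$ gives $t^1(\RCBR(E))=1$ by \eqref{push}. So $\RCBR(E)$ is justified.

Given a model, put $Z_i=\sigma^{-1}(X_i)$. For $z\in Z_i$ we have $\beta(z)(Z_j)=1$, so we may define Borel maps recursively, for both players at once, by
$$\tau^{n+1}(z)=(\sigma,\tau^1,\dots,\tau^n)_*\beta(z)\in\Delta(X_i^n)\qquad(n\ge0).$$
The sequence $\tau(z)=(\tau^1(z),\tau^2(z),\dots)$ lists the marginals of $(\sigma,\tau)_*\beta(z)$. Hence it is coherent and $\lambda_i(\tau(z))=(\sigma,\tau)_*\beta(z)$. By \eqref{push} this measure is concentrated on $(\sigma,\tau)(Z_j)$. Induction on $k$ now gives $\tau(Z_i)\subseteq T_i^k$ for both $i$, so $\tau(Z_i)\subseteq T_i$. The definition of a model says that $(\sigma,\tau)(Z_i)\subseteq R_i^1$, and the same induction gives $(\sigma,\tau)(Z_i)\subseteq R_i^n$ for all $n$.
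\end{proof}

\section{The Analytic Case}

Call $A\subseteq X$ \emph{$\mu$-thick} if every Borel set disjoint from $A$ is $\mu$-null.

\begin{lem}
Let $A$ be $\mu$-thick and let $h:A\to\omega$ be any function. There is a Borel $g:X\to\omega$ such that $\{x\in A\mid g(x)=h(x)\}$ is $\mu$-thick.
\end{lem}

\begin{proof}
Let $H_n$ be a hull of $h^{-1}(n)$, that is, a Borel superset of least measure. The union of the $H_n$ contains $A$, so it has measure one. Let $g(x)$ be the least $n$ with $x\in H_n$, or $0$ if there is none. Suppose $N$ is Borel and misses $\{x\in A\mid g(x)=h(x)\}$. Then $N\cap H_n\cap g^{-1}(n)$ misses $h^{-1}(n)$, so it is null by the minimality of $\mu(H_n)$. These sets cover $N\cap\bigcup_nH_n$, so $N$ is null.
\end{proof}

Give $\N=\omega^\omega$ the metric in which sequences that first differ at coordinate $k$ are at distance $2^{-k}$. The Prokhorov metric $d$ on $\Delta(\N)$ is complete and separable and induces the weak topology \cite[Section 6]{bill}. By its definition, $d(f_*\mu,g_*\mu)\le\varepsilon$ whenever the Borel maps $f,g$ are everywhere within $\varepsilon$ of each other. Fix a dense sequence $(\rho_n)$ in $\Delta(\N)$ and a bijection $\langle\cdot,\cdot\rangle:\omega^2\to\omega$.

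\begin{thm}
Every analytic $E$ has a model $(Z,\sigma,\beta)$ with $\RAT(E)\subseteq\sigma(Z)$, in which $Z\subseteq\N$ is closed and $\sigma,\beta$ are continuous.
\end{thm}

\begin{proof}
We may assume that $B=\RAT(E)$ is nonempty. Let $e:\N\to E$ be a continuous surjection. For each $s\in B$ choose $\mu_s$ and $w_s\in\N$ with
$$e(w_s)=(s,\mu_s),\qquad\mu_s(B)=1.$$

\emph{The codes.} By recursion on $k$ we define a function $c_k:B\to\omega$, and a Borel function $g_{s,k}:X\to\omega$ for each $s\in B$, so that every set
$$A_{s,k}=\{x\in B\mid g_{s,l}(x)=c_l(x)\text{ for all }l<k\}$$
is $\mu_s$-thick. This holds for $A_{s,0}=B$. At stage $k$, for each $s\in B$, put
$$\nu_{s,k}=(g_{s,0},\dots,g_{s,k-1},0,0,\dots)_*\mu_s\in\Delta(\N),$$
take the least $n$ with $d(\rho_n,\nu_{s,k})\le2^{-k}$, and set
$$c_k(s)=\langle w_s(k),n\rangle.$$
Now that $c_k$ is defined on all of $B$, obtain each $g_{s,k}$ by applying Lemma 3.1 to $\mu_s$ and the restriction of $c_k$ to $A_{s,k}$. Then $A_{s,k+1}$ is $\mu_s$-thick, as required. When the recursion is finished, put
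$$c=(c_0,c_1,\dots),\qquad g_s=(g_{s,0},g_{s,1},\dots),\qquad\nu_s=(g_s)_*\mu_s.$$

\emph{The closure.} Since $d(\nu_s,\nu_{s,k})\le2^{-k}$, the index $n$ recorded in $c_k(s)$ satisfies
\begin{equation}\label{approx}
d(\nu_s,\rho_n)\le2^{1-k}.
\end{equation}
Thus if $c(s)$ and $c(s')$ agree through coordinate $k$, so do $w_s$ and $w_{s'}$, and $d(\nu_s,\nu_{s'})\le2^{2-k}$. The map $c(s)\mapsto(w_s,\nu_s)$ is therefore well defined and uniformly continuous. As $\N\times\Delta(\N)$ is complete, it extends continuously to the closure $Z$ of $c(B)$. Composing its first coordinate with $e$, we get continuous maps
$$(\sigma,m):Z\to E,\qquad\beta:Z\to\Delta(\N)$$
with $\sigma(c(s))=s$, $m(c(s))=\mu_s$ and $\beta(c(s))=\nu_s$. In particular $B\subseteq\sigma(Z)$.

\emph{The model.} It remains to show that for all $z\in Z$,
\begin{equation}\label{goal}
\beta(z)(Z)=1\quad\text{and}\quad\sigma_*\beta(z)=m(z).
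\end{equation}
First let $z=c(s)$. The set $F=\{(\sigma(y),y)\mid y\in Z\}$ is closed in $X\times\N$, which we give the maximum metric. For $x\in A_{s,k}$, the point $(x,g_s(x))$ is within $2^{-k}$ of $(x,c(x))\in F$. So the Borel set
$$\{x\in X\mid\operatorname{dist}((x,g_s(x)),F)\le2^{-k}\}$$
contains a $\mu_s$-thick set, and has measure one. Intersecting over $k$, we find that $g_s(x)\in Z$ and $\sigma(g_s(x))=x$ for $\mu_s$-almost every $x$. Hence $\nu_s(Z)=1$ and $\sigma_*\nu_s=\mu_s$, which is \eqref{goal} at $c(s)$.

Since $\Delta(Z)$ is a closed subspace of $\Delta(\N)$ and $c(B)$ is dense in $Z$, the first equation of \eqref{goal} holds throughout $Z$. Both sides of the second are then continuous in $z$, so it too holds throughout $Z$.
\end{proof}

\begin{rem}
By Lemma 2.4, $\RAT(E)=\sigma(Z)$, so $\RAT(E)$ is analytic. Also, the proof used only that $B$ is $\mu_s$-thick. For analytic $E$ it therefore makes no difference whether Definition 2.1 asks for measure one or for outer measure one.
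\end{rem}

The application to games rests on the following fact from \cite{z1,z2}.

\begin{lem}
If $X_i$ is $\sigma$-compact and $\pi_i$ is bounded and of Baire class one, then the best response relation $E_i$ is Borel.
\end{lem}

\begin{proof}
Write $\pi_i$ as the pointwise limit of a uniformly bounded sequence of continuous functions $f_n$. The functions $v_n(x,\mu)=\int f_n\,d(\delta_x\times\mu)$ are continuous, and converge pointwise to $u_i$ by bounded convergence. So $u_i$ is Borel, and for each rational $q$ the set
$$\{u_i>q\}=\bigcup_{r\in\mathbb Q,\ r>q}\ \bigcup_N\ \bigcap_{n\ge N}\{v_n\ge r\}$$
is $F_\sigma$. Projection along a compact space preserves closed sets, so $V_q=\{\mu\mid\exists x\ u_i(x,\mu)>q\}$ is also $F_\sigma$. Finally, $(s,\mu)\notin E_i$ if and only if $u_i(s,\mu)<q$ and $\mu\in V_q$ for some rational $q$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
For analytic $E$, Theorem 3.2 and Lemma 2.4 give
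$$\RAT(E)\subseteq\sigma(Z)\subseteq\RCBR(E)\subseteq\RAT(E).$$
By Lemma 3.4 this applies to the games in the statement.
\end{proof}

\section{Measurable Uniformizations}

In this section we work in $\mathsf{ZF+DC}$.

\begin{defn}
The game $G_s^E$ starts from $s_0=s$. Given $s_n\in X_i$, player I names a belief $\mu_n$ with $(s_n,\mu_n)\in E$ and a Borel set $b_n\subseteq X_j$ with $\mu_n(b_n)=1$. Player II then picks $s_{n+1}\in b_n$. Player I wins if he is never left without a move.
\end{defn}

\begin{defn}
A relation $A\subseteq Y\times Y'$ between Polish spaces is \emph{selectable} if for each $P\in\Delta(Y)$ there are a Borel set $D$ and a Borel map $f:D\to Y'$ such that the graph of $f$ lies in $A$ and $\proj_Y(A)\setminus D$ is $P$-null.
\end{defn}

Such a selection is good for only one measure at a time. This is enough, because from a given strategy onward only countably many measures matter.\footnote{Selecting along the successive distributions of a process is a familiar device in measurable gambling; compare \cite{strauch}. The pruning at the end of the proof also occurs in Proposition 4.3 of \cite{z4}.}

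\begin{lem}
Suppose $E^*=\{(x,\mu)\in E\mid\mu(\RAT(E))=1\}$ is selectable. Then each $s\in\RAT(E)$ lies in a Borel set $B\subseteq X$ that carries a model $(B,\mathrm{id},\beta)$ of $E$. Hence $\RAT(E)=\RCBR(E)$.
\end{lem}

\begin{proof}
We build increasing Borel sets $D_n$, measures $P_n$ with $P_n(D_n)=1$, and a Borel map $\beta$ on $\bigcup_nD_n$ whose graph lies in $E^*$. Start with $D_0=\{s\}$, $P_0=\delta_s$ and any $\beta(s)$ with $(s,\beta(s))\in E^*$. Given $\beta$ on $D_n$, put
$$P_{n+1}(S)=\int_{D_n}\beta(x)(S)\,dP_n(x)$$
for Borel $S$. Select $f:D\to\Delta(X)$ from $E^*$ for this measure, put $D_{n+1}=D_n\cup D$, and extend $\beta$ by $f$ on $D\setminus D_n$. There is a $P_{n+1}$-null Borel set $N$ with $\RAT(E)\subseteq D\cup N$. Every $\beta(x)$ gives $D\cup N$ measure one, so $P_{n+1}(D)=1$ and the construction continues.

Now define Borel sets
$$B_0=\bigcup_nD_n,\qquad B_{k+1}=\{x\in B_k\mid\beta(x)(B_k)=1\}.$$
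If $P_{n+1}(B_k)=1$ then $\beta(x)(B_k)=1$ for $P_n$-almost every $x$. So by induction on $k$ we have $P_n(B_k)=1$ for all $n$. Thus $B=\bigcap_kB_k$ contains $s$, and $\beta(x)(B)=1$ for every $x\in B$. The last assertion follows from Lemma 2.4.
\end{proof}

\begin{proof}[Proof of Theorem 3]
Let (S) be the statement that all relations between Polish spaces are selectable. Let $\ell$ be Lebesgue measure on $[0,1]$, and recall that every probability measure on a standard Borel space is a Borel image of $\ell$.

(1)$\Rightarrow$(2). Suppose $\mu(\proj_Y(A))=1$. Take a Borel $g:[0,1]\to\proj_Y(A)$ with $g_*\ell=\mu$, and a Borel surjection $p:\mathbb R\to Y'$. By $\mathsf{MUP}$ there is a Borel $f$ with $(g(r),p(f(r)))\in A$ for almost every $r$. Then $(g,p\circ f)_*\ell$ has marginal $\mu$, and is concentrated on $A$ by \eqref{push}.

(2)$\Rightarrow$(S). Given $A$ and $P$, add an isolated point $*$ to $Y'$ and put
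$$A'=A\cup\big((Y\setminus\proj_Y(A))\times\{*\}\big).$$
By $\mathsf{MEA}$ some measure with marginal $P$ is concentrated on $A'$, and hence on a $\sigma$-compact $K\subseteq A'$. A $\sigma$-compact relation has a Borel uniformization \cite[18.18]{kechris}. Take one for $K$, whose domain has $P$-measure one, and discard the points sent to $*$.

(S)$\Rightarrow$(1), (3), (4). For (1), take $P$ equivalent to Lebesgue measure. Lemma 4.3 gives (3). Applying (S) to relations $S\times\{0\}$ shows that every set $S$ is universally measurable. If $s\in\RAT(E)$, take $B,\beta$ from Lemma 4.3. Player I wins $G_s^E$ by answering each $s_n\in B\cap X_i$ with $(\beta(s_n),B\cap X_j)$. Conversely, the set of $s$ for which I has a winning strategy is justified, as witnessed by the first move of such a strategy. This proves (4).

(3)$\Rightarrow$(2) and (4)$\Rightarrow$(2). We adapt the example in Theorem 6.6 of \cite{z1}. Given $A\subseteq X_1\times X_2$ and $\mu$ concentrated on $\proj_{X_1}(A)$, let
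$$E_1=\{(x,\delta_y)\mid(x,y)\in A\},\qquad E_2=X_2\times\{\mu\}.$$
The set $\proj_{X_1}(A)\cup X_2$ is justified. Fix $s\in X_2$. Under (3) there is $t$ with $(s,t)\in R_2^2$. Then $t^2$ has marginal $t^1=\mu$, and $t^2(E_1)=1$ by \eqref{push}. Since $y\mapsto\delta_y$ is a closed embedding, this gives the measure required by $\mathsf{MEA}$. Under (4), a winning strategy for I in $G_s^E$ opens with some $(\mu,b)$, and answers each $x\in b$ with a belief $\delta_{f(x)}$ such that $(x,f(x))\in A$. Take a Borel $g:[0,1]\to b$ with $g_*\ell=\mu$. Then $f\circ g$ is Lebesgue measurable, and $(g,f\circ g)_*\ell$ is the required measure.

Under $\mathsf{AD}_{\mathbb R}$ every relation on $\mathbb R$ has a uniformization and every set is Lebesgue measurable \cite[Section 27]{kanamori}, so (1) holds. Finally, (S) makes every bounded payoff function universally measurable, so every such game has a best response relation, to which (3) and (4) apply.
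\end{proof}

\section{The Projective Case}

Fix an odd $n\ge3$ and assume $\bP^1_n$-Determinacy throughout this section. We use two standard consequences; see 6B, 6C and 6G.12 of \cite{mosch}.
\begin{enumerate}
\item[(a)] Every $\bS^1_{n+1}$ set is universally measurable, and every $\bS^1_{n+1}$ relation has a $\bS^1_{n+1}$ uniformization. A measurable function is Borel off a null set, so these relations are selectable.
\item[(b)] Every $\bP^1_n$ set $W$ has a \emph{norm}: a function $\varphi$, ordinal valued on $W$ and equal to $\infty$ elsewhere, for which the relation $\varphi(a)<\varphi(b)$ is $\bP^1_n$.
\end{enumerate}

\begin{lem}
Let $2\le k\le n$ and let $A\subseteq Y\times Y'$ be $\bS^1_k$. For each $r$, the conditions $\mu(A_y)>r$ and $\mu(A_y)=1$ are $\bS^1_k$ in $(y,\mu)$.
\end{lem}

\begin{proof}
Let $A$ be the projection of a $\bP^1_{k-1}$ set $C\subseteq Y\times Y'\times\N$. By (a) and Lusin's theorem, $\mu(A_y)>r$ if and only if some compact $K\subseteq Y'\times\N$ satisfies
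$$\mu(\proj_{Y'}(K))>r\quad\text{and}\quad K\subseteq C_y.$$
The first condition is Borel, the second is $\bP^1_{k-1}$, and $K$ ranges over a Polish space. For measure one, intersect over rational $r<1$.
\end{proof}

\begin{thm}
If $E$ is $\bS^1_n$ then $\RAT(E)=\RCBR(E)$.
\end{thm}

\begin{proof}
We use the diagonal argument behind \cite[7C.8]{mosch}. Let $U\subseteq\N\times\N\times X$ be a $\bP^1_n$ set whose sections $U_q$ include all $\bP^1_n$ subsets of $\N\times X$. Let $\varphi$ be a norm on $\{(p,x)\mid(p,p,x)\in U\}$. By Lemma 5.1 the set of $(p,x)$ satisfying
\begin{equation}\label{diag}
\exists\mu\ \big[(x,\mu)\in E\ \wedge\ \mu(\{y\mid\varphi(p,y)\ge\varphi(p,x)\})=1\big]
\end{equation}
is $\bS^1_n$, so it is the complement of some $U_q$. Thus $(q,x)$ satisfies \eqref{diag} exactly when $\varphi(q,x)=\infty$. It follows that the $\bS^1_n$ set $J=\{x\mid\varphi(q,x)=\infty\}$ is justified. Conversely, if $x$ minimizes $\varphi(q,\cdot)$ on $\RAT(E)$, then $(q,x)$ satisfies \eqref{diag}, so the minimum is $\infty$. Hence $\RAT(E)=J$. By Lemma 5.1, $E^*$ is $\bS^1_n$. It is therefore selectable, and Lemma 4.3 applies.
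\end{proof}

\begin{proof}[Proof of Theorem 2]
Suppose the payoffs are measurable for the $\sigma$-algebra $\bD^1_{n-1}$. This holds with $n=3$ for analytically measurable payoffs, and with some odd $n$ for projective ones. For $A\in\bD^1_{n-1}$, Lemma 5.1 applied to $A$ and to its complement shows that $(s,\mu)\mapsto\mu(A_s)$ is $\bD^1_{n-1}$-measurable. Approximating $\pi_i$ uniformly by simple functions, we see that $u_i$ is $\bD^1_{n-1}$-measurable as well. So the best response relation is $\bP^1_{n-1}$, and Theorem 5.2 applies.
\end{proof}

\section{The Co-Analytic Case Under Martin's Axiom}

The hypothesis of the next theorem follows from $\mathsf{MA}+\neg\mathsf{CH}$ \cite{ms}. Its conclusion covers all games with bounded Borel payoffs, since their best response relations are co-analytic.

\begin{thm}
Suppose every union of $\omega_1$ Lebesgue null sets is null. Then $\RAT(E)=\RCBR(E)$ for every $\bS^1_2$ relation $E$.
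\end{thm}

\begin{proof}
By the isomorphism theorem for measures \cite[17.41]{kechris}, the hypothesis passes to every $\mu\in\Delta(X)$. Lemma 3.1 then holds for $h:A\to\omega_1$, with $g$ Borel and of countable range. Indeed, choose countably many of the hulls $H_\xi$ whose union $H$ has the largest possible measure. Every $H_\xi\setminus H$ is null, so $A\setminus H$ is null and $\mu(H)=1$. Now argue as before using only the chosen hulls.

We may assume $E\neq\emptyset$. It is a union of $\omega_1$ Borel sets \cite[38.8]{kechris}. So, with $\omega_1$ discrete, it is a continuous image of $\omega_1\times\N$, and hence of the sequence space $\Omega=(\omega_1)^\omega$. In the proof of Theorem 3.2, use digits from $\omega_1$, replace $\N$ by $\Omega$, and replace $\Delta(\N)$ by $\bigcup_{\xi<\omega_1}\Delta(\xi^\omega)$. The latter is complete in the Prokhorov metric and has a dense subset $\{\rho_\eta\mid\eta<\omega_1\}$. Each $g_s$, and each sequence of points or of measures, lives on a single Polish space $\xi^\omega$, so all three steps go through unchanged. They give a closed $Z\subseteq\Omega$ and continuous $\sigma,m,\beta$ satisfying \eqref{goal}.

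It remains to cut $Z$ down to a Polish space. By \eqref{approx} and continuity, $d(\beta(z),\rho_\eta)\le2^{1-k}$ whenever $z\in Z$ and $z(k)=\langle\zeta,\eta\rangle$. Given $s\in\RAT(E)$, close off in $\omega$ steps to find $\xi<\omega_1$ such that $c(s)\in\xi^\omega$, and $\rho_\eta\in\Delta(\xi^\omega)$ whenever $\langle\zeta,\eta\rangle<\xi$. For $z\in Z\cap\xi^\omega$, the measure $\beta(z)$ is a limit of such $\rho_\eta$, so it is concentrated on $Z\cap\xi^\omega$. Thus $Z\cap\xi^\omega$ is a model containing $c(s)$, and Lemma 2.4 finishes the proof.
\end{proof}

\end{document}
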